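\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\H}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\l}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Existence and Stability of Loewner Traces\\ for Arbitrary Driving Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every bounded measurable driving term has a Loewner trace at almost every time, and that this trace generates the hulls. Driving terms at uniform distance $\eps$ have traces at distance $O(\eps\log\frac1\eps)$ in $L^2$ and $O(\eps^{2/p})$ in $L^p$, $p>2$. The constants do not depend on the driving terms, and the exponents are best possible. Uniformly bounded driving terms converge in measure if and only if their traces do. For an $\alpha$-H\"older driving term, $\alpha\le 1/2$, the times without a trace have dimension at most $1-2\alpha$, and this bound is attained. As applications, convergence of driving terms alone implies convergence to SLE$_\kappa$ in $L^p$ for every $\kappa$, and the standard simulation schemes converge uniformly in the critical case $\kappa=8$.
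\end{abstract}

\tableofcontents

\section{Introduction and Results}

For a bounded measurable function $\l:[0,T]\to\R$, the Loewner equation
\begin{equation}\label{ODE}
\partial_t g_t(w)=\frac{2}{g_t(w)-\l(t)},\qquad g_0(w)=w,
\end{equation}
defines increasing hulls $K_t$ in the upper half-plane $\H$ and conformal maps $g_t$ of $H_t=\H\setminus K_t$ onto $\H$. With $f_t=g_t^{-1}$, the {\it trace} at time $t$ is
\begin{equation}\label{trace}
\g(t)=\lim_{y\to0}f_t(\l(t)+iy),
\end{equation}
whenever the limit exists. By \cite{MR} and \cite{L}, the trace is a simple curve if $\l$ has H\"older-$1/2$ norm less than $4$. By \cite{RS} and \cite{LSW2}, it is almost surely a continuous curve, SLE$_\kappa$, if $\l=\sqrt\kappa B$ for a Brownian motion $B$. Other sufficient conditions are given in \cite{FS}, \cite{STW} and \cite{ZZ}, and the topology of general hulls is studied in \cite{PS}.

Without such hypotheses, both existence and stability break down. A H\"older-$1/2$ driving term can produce an infinite spiral around a disc \cite{MR}. Lind, Marshall and Rohde \cite{LMR} showed that such a spiral can be a multiple of a driving term with a continuous trace, by a factor arbitrarily close to $1$; this answered a question of Angel. Uniformly close driving terms can have distant traces, and uniformly close traces can have distant driving terms; see \cite[page 116]{La} and \cite[Section 4]{LMR}. For general driving terms, the available comparison of the maps $f_t$ holds only away from the real line \cite{JRW}, and it says nothing about \eqref{trace}.

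In all these examples the bad behavior takes up very little time. We prove that this is forced by the Loewner equation. Throughout, $C$ denotes an absolute constant unless stated otherwise.

\begin{thm}\label{t:exist}
For every bounded measurable $\l:[0,T]\to\R$, the trace $\g(t)$ exists for almost every $t$. In fact,
$$\Bigl|\Bigl\{t:\ \sup_{y>0}|f_t'(\l(t)+iy)|>M\Bigr\}\Bigr|\le \frac{CT}{M^2}\qquad\text{for all }M>0.$$
For every $t$, the domain $H_t$ is the unbounded component of $\H\setminus F_t$, where $F_t$ is the essential range of $\g$ on $[0,t]$.
\end{thm}

\noindent
In particular, the hulls are generated by a curve as soon as $\g$ agrees almost everywhere with a continuous function. Our main result is that the map $\l\mapsto\g$, now defined for all $\l$, has a universal modulus of continuity.

\begin{thm}\label{t:stable}
Let $\l_0,\l_1:[0,1]\to\R$ be bounded and measurable, with traces $\g_0,\g_1$. If $|\l_1-\l_0|\le\eps\le\frac12$, then
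$$\|\g_1-\g_0\|_{L^2}\le C\eps\log\frac1\eps
\qquad\text{and}\qquad
\|\g_1-\g_0\|_{L^p}\le C_p\,\eps^{2/p}\quad(2<p<\infty),$$
where $C_p$ depends only on $p$. Even for smooth driving terms, the exponent $2/p$ cannot be increased and the first bound cannot be replaced by $C\eps$.
\end{thm}

\noindent
There is also continuity in the opposite direction.

\begin{thm}\label{t:homeo}
Let $\l_n,\l$ be uniformly bounded measurable driving terms on $[0,T]$, with traces $\g_n,\g$. Then $\l_n\to\l$ in measure if and only if $\g_n\to\g$ in measure.
\end{thm}

The spiral shows that the limit \eqref{trace} can fail to exist at one time. The next theorem determines how large the set of such {\it exceptional times} can be.

\begin{thm}\label{t:dim}
Let $0<\alpha\le\frac12$. If $\l$ is H\"older continuous with exponent $\alpha$, then its exceptional times have Hausdorff dimension at most $1-2\alpha$. This bound is attained for every $\alpha$. The exceptional times of a continuous driving term can contain a translate of any prescribed compact set of measure zero.
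\end{thm}

Since these statements are deterministic, they apply to SLE without any restriction on $\kappa$.

\begin{cor}\label{c:sle}
Let $\g^\kappa$ be the trace of $\sqrt\kappa B$ on $[0,1]$.
\begin{enumerate}
\item[(a)] If random continuous driving terms converge in law to $\sqrt\kappa B$ in $C[0,1]$, then their traces converge in law to $\g^\kappa$ in $L^p$, for every $p<\infty$.
\item[(b)] Almost surely, for all $\kappa\ge0$ at once, $\g^\kappa$ exists outside a set of times of dimension zero. Moreover $\sqrt\kappa\mapsto\g^\kappa\in L^2$ is H\"older continuous of every order less than $1$.
\item[(c)] The trace of the linear interpolation of $\sqrt\kappa B$ at the times $k/n$ is almost surely within $O(n^{-1/2}(\log n)^{3/2})$ of $\g^\kappa$ in $L^2$.
\end{enumerate}
\end{cor}

\noindent
Earlier results of this kind concern the uniform norm and need more input. For (a), this input is a crossing estimate in \cite{KS}, convergence of the reversed curves in \cite{SS}, and control of the geometry near the tip in \cite{JV}. Continuity in $\kappa$ is proved for restricted ranges of $\kappa$ in \cite{JRW} and \cite{FTY}. Tran \cite{T} proved uniform convergence of interpolation schemes when $\kappa\ne8$. Our estimates also settle the remaining case in the uniform norm. By {\it square root interpolation} we mean interpolation by functions $a_k+c_k\sqrt{t-k/n}$ on the intervals $[\frac kn,\frac{k+1}n]$.

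\begin{thm}\label{t:eight}
Let $\l_n$ be a linear or square root interpolation of its values at the times $k/n\in[0,1]$, and let $\g_n$ be its trace. Suppose that for some $b$, almost surely,
$$\max_k\,|\l_n(k/n)-\sqrt8\,B(k/n)|=O\bigl(n^{-1/2}(\log n)^b\bigr).$$
Then almost surely $\sup_{[0,1]}|\g_n-\g^8|\le(\log n)^{-1/4+o(1)}$.
\end{thm}

\noindent
By the coupling of \cite{KMT}, this includes driving terms built from a simple random walk.

Everything rests on one estimate, proved in Section \ref{s:disc}. If $\Im g_s$ is at most $y$ at the center of a disc well inside $H_s$, then the trace spends time $O(y^2)$ in that disc, whatever the driving term does. A covering argument turns this into a maximal inequality. Sections \ref{s:trace} and \ref{s:conv} deduce existence and stability. Section \ref{s:examples} proves sharpness, using the spirals and collisions of \cite{MR} and \cite{LMR}, and Section \ref{s:sle} treats SLE. Controlling $f_t'$ through the conformal radii of fixed points under the forward flow is an idea used for SLE by Yuan \cite{Y}. The comparison of two flows by variation of constants goes back to \cite{JRW}.

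\section{Basics}

\subsection{Definitions and first properties}

We will interpolate between driving terms by means of measures, so we work with general Loewner chains. A {\it driving measure} is a measure $\rho=\rho_t(dx)\,dt$ on $[0,T]\times\R$, where the $\rho_t$ are probability measures on a fixed compact interval. It determines the equation
\begin{equation}\label{LK}
\partial_tg_t(w)=\int\frac{2\,\rho_t(dx)}{g_t(w)-x},\qquad g_0(w)=w\in\H .
\end{equation}
Equation \eqref{ODE} is the case $\rho_t=\delta_{\l(t)}$. Solutions are absolutely continuous and persist until their imaginary part reaches $0$. Let $H_t$ be the set of $w$ whose solution is still in $\H$ at time $t$, and let $K_t=\H\setminus H_t$. Then $g_t$ maps $H_t$ conformally onto $\H$, the function $g_t(w)-w$ is bounded, and $g_t(w)=w+2t/w+O(|w|^{-2})$ at infinity; see \cite{B} and \cite[Chapters 3 and 4]{La}. The inverse $f_t(z)$ is continuous in $(t,z)$. By scaling we may assume $T=1$ when convenient.

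For fixed $s$, the maps $g_s\circ f_t$, $t\ge s$, are the inverse maps of the chain driven by $\rho$ from time $s$ on. We call this the chain {\it restarted at $s$}. Suppose that $\rho_\tau$ is supported in an interval $I$ for $s\le\tau\le t$, and that $x\in I$. Solving \eqref{LK} backwards from time $t$ gives
\begin{equation}\label{box}
g_s(f_t(x+iy))\in I+i\bigl[\,y,\sqrt{y^2+4(t-s)}\,\bigr].
\end{equation}

For $w\in H_t$ put
$$Y_t(w)=\Im g_t(w),\qquad P_{t,x}(w)=\frac{Y_t(w)}{|g_t(w)-x|^2},$$
and let both functions vanish on $K_t$. Then $Y_t$ is continuous and subharmonic in $\H$. The imaginary part of \eqref{LK} reads
\begin{equation}\label{Y}
Y_t(w)=\Im w-2\int_{[0,t]\times\R}P_{s,x}(w)\,d\rho(s,x),\qquad w\in\H.
\end{equation}
Thus $Y_t$ decreases in $t$, and $\partial_tY_t^2\ge-4$. Koebe's theorem gives
\begin{equation}\label{koebe}
\tfrac12\dist(w,\partial H_t)\le\frac{Y_t(w)}{|g_t'(w)|}\le2\dist(w,\partial H_t),\qquad w\in H_t .
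\end{equation}
We use the hyperbolic metric $|dz|/\Im z$. For real $x$, the function $\log|z-x|$ is $1$-Lipschitz in this metric.

\subsection{Green's function}

The Green's function of $\H$ is
$$G(z,z')=\frac1{2\pi}\log\Bigl|\frac{z-\overline{z'}}{z-z'}\Bigr|=\frac1{4\pi}\log\Bigl(1+\frac{4\Im z\Im z'}{|z-z'|^2}\Bigr).$$
Let $Q_{x,v}$ be the disc $B(x+iv,v/2)$. If $z\notin Q_{x,v}$, then $|z-x|\le3|z-x-iv|$, and so
\begin{equation}\label{green}
G(z,x+iv)\le3v\,\frac{\Im z}{|z-x|^2}.
\end{equation}
For every $z\in\H$, the mean of $G(z,\cdot)$ over $\partial Q_{x,v}$ is at most the right side of \eqref{green}. Indeed, for $z$ outside the disc the mean equals $G(z,x+iv)$. For $z$ inside, it is at most $(\log5)/2\pi$, while the right side of \eqref{green} is at least $2/3$. Note also that $G(z,x+iv)/v\to\Im z/(\pi|z-x|^2)$ as $v\to0$.

\subsection{Table of Notation and Terminology}

\begin{center}
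\begin{tabular}{c|l}
Notation & Meaning\\ \hline
$\l$, $\rho$ & driving term, driving measure\\
$g_t$, $f_t$ & Loewner map of $H_t=\H\setminus K_t$ onto $\H$, and its inverse\\
$Y_t$, $P_{t,x}$ & $\Im g_t$ and $\Im g_t/|g_t-x|^2$, both zero on $K_t$\\
$Q_{x,v}$ & the disc $B(x+iv,v/2)$\\
$R_y(w)$ & distance from $w$ to $\partial H_s$ when $Y_s(w)$ drops below $y$\\
$N_y(t,x)$ & supremum of $R_y$ on $f_t(x+i(0,y))$\\
$F_t$ & essential range of the trace up to time $t$
\end{tabular}
\end{center}

\section{The time spent in a disc}\label{s:disc}

In this section $\rho$ is an arbitrary driving measure. The trace is not yet known to exist, so we work with the points $f_t(x+iv)$.

\subsection{Half-discs and discs}

For a simple curve, the first lemma expresses a familiar fact: while the curve grows inside a set, it uses up the half-plane capacity of that set. Compare the capacity computations in \cite{LSW1}. The proof below needs no curve.

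\begin{lemma}\label{l:half}
For $x_0\in\R$ and $R>0$, the set
$$S=\{(t,x):\ |f_t(x+iv)-x_0|<R\ \text{ for some }v>0\}$$
satisfies $\rho(S)\le6\pi R^2$.
\end{lemma}

\begin{proof}
Assume $x_0=0$ and put $r=2R$. Let $h(w)=\Im(w+r^2/w)$ for $|w|\ge r$, and $h(w)=0$ for $|w|<r$. Then $h\ge0$ and $h(w)\ge\Im w-r$ in $\H$. The Laplacian of $h$ is the measure $\mu=2r\sin\phi\,d\phi$ on the semicircle $\{re^{i\phi}\}$, and $\int\Im w\,d\mu=\pi r^2$. Let
$$U_t(w)=\int_{H_t}G(g_t(w),g_t(w'))\,d\mu(w')$$
be the Green potential of $\mu$ in $H_t$. The function $(U_t+h)\circ f_t$ is harmonic and nonnegative in $\H$, and it is at least $\Im z-r$. By the Herglotz representation it is at least $\Im z$. Therefore
\begin{equation}\label{UY}
U_t\ge Y_t\qquad\text{on }H_t\cap\{|w|<r\}.
\end{equation}

Let $(t,x)\in S$, with $v$ as in the definition of $S$. The closure of $Q_{x,v}$ is within hyperbolic distance $\log2$ of $x+iv$. By the Schwarz lemma, $f_t$ maps it into $\{|w|<r\}$. So $U_t(f_t(z))\ge\Im z$ on $\partial Q_{x,v}$, by \eqref{UY}. Averaging over this circle and using the remark after \eqref{green}, we get
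$$v\le3v\int P_{t,x}\,d\mu .$$
Divide by $v$, integrate over $S$, and apply \eqref{Y}:
$$\rho(S)\le3\iint P_{t,x}(w)\,d\rho(t,x)\,d\mu(w)\le\frac32\int\Im w\,d\mu=6\pi R^2.\qedhere$$
\end{proof}

\begin{lemma}\label{l:disc}
Suppose $0<Y_s(w)<y$, and let $d=\dist(w,\partial H_s)$. Then
$$\rho\bigl\{(t,x):\ f_t(x+iv)\in B(w,d/2)\ \text{ for some }0<v<y\bigr\}\le Cy^2 .$$
\end{lemma}

\begin{proof}
Let $s'\le s$ be the first time with $Y_{s'}(w)\le3y$. For $t\le s'$ we have $B(w,d)\subset H_t$. If $t<s'$, Harnack's inequality gives $Y_t>y$ on $B(w,d/2)$, so such times do not occur in our set. By the Schwarz lemma, $g_{s'}(B(w,d/2))$ is within hyperbolic distance $\log3$ of $g_{s'}(w)$. Hence it lies in the half-disc of radius $9y$ about $\Re g_{s'}(w)$. Now apply Lemma \ref{l:half} to the chain restarted at $s'$.
\end{proof}

The next lemma is a variant of the comparison between half-plane capacity and area in \cite{LLN} and \cite{RW}. It makes our constants independent of the size of the driving term.

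\begin{lemma}\label{l:area}
The set $\{w\in\H:\ Y_T(w)\le\frac12\Im w\}$ has area at most $32\pi T$.
\end{lemma}

\begin{proof}
The function $u(w)=\Im w-Y_T(w)$ is bounded and superharmonic in $\H$, and $0\le u\le\Im w$. So it is the Green potential of a positive measure $\nu$. As $y\to\infty$ we have $yu(iy)\to2T$ and $yG(iy,w)\to\Im w/\pi$. By Fatou's lemma,
$$\int_\H|\nabla u|^2\,dA=\int u\,d\nu\le\int\Im w\,d\nu\le2\pi T .$$
Hardy's inequality on vertical lines gives $\int_\H(u/\Im w)^2\,dA\le8\pi T$, and the lemma follows.
\end{proof}

\subsection{A maximal inequality}

For $y>0$ define, with $\sup\emptyset=0$,
$$R_y(w)=\sup\{\dist(w,\partial H_s):\ 0<Y_s(w)<y\},\qquad
N_y(t,x)=\sup_{0<v<y}R_y(f_t(x+iv)).$$
Both functions are lower semicontinuous, increase with $y$, and are at most $\sqrt{y^2+4T}$. By \eqref{koebe},
\begin{equation}\label{useN}
\frac{Y_s(w)}{|g_s'(w)|}\le2N_y(t,x)\qquad\text{if } w=f_t(x+iv),\ s\le t\text{ and }Y_s(w)<y .
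\end{equation}
Taking $s=t$ gives
\begin{equation}\label{fprime}
v\,|f_t'(x+iv)|\le2N_{2v}(t,x).
\end{equation}

\begin{prop}\label{p:max}
For all $y>0$ and $M>0$,
\begin{equation}\label{max}
\int N_y^2\,d\rho\le CTy^2\qquad\text{and}\qquad
\rho\Bigl\{\sup_{y>0}\frac{N_y}{y}>M\Bigr\}\le\frac{CT}{M^2}.
\end{equation}
\end{prop}

\begin{proof}
Call a disc $B(w,d/10)$ {\it hidden} if there is an $s$ with $d=\dist(w,\partial H_s)$ and $0<Y_s(w)<d/4$. On such a disc $Y_T\le Y_s\le\frac{11}{36}\Im w$, by Harnack's inequality and because $d\le\Im w$. So hidden discs lie in the set of Lemma \ref{l:area}, and in particular their radii are bounded. By Vitali's covering lemma, any family of hidden discs has a countable disjoint subfamily $B(w_i,d_i/10)$ such that each member $B(w,d/10)$ of the family satisfies
\begin{equation}\label{vitali}
w\in B(w_i,d_i/2)\quad\text{and}\quad d\le2d_i
\end{equation}
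for some $i$. Lemma \ref{l:area} gives $\sum d_i^2\le CT$.

Fix $y$. The pairs $(t,x)$ with $N_y\le8y$ contribute at most $64Ty^2$ to the integral. For every other pair, choose $w=f_t(x+iv)$ and $s$ such that
$$v<y,\qquad 0<Y_s(w)<y,\qquad d=\dist(w,\partial H_s)>\tfrac12N_y(t,x).$$
The discs $B(w,d/10)$ are hidden; select a subfamily as above. By Lemma \ref{l:disc}, the pairs that satisfy \eqref{vitali} for a given $i$ lie in a set of measure at most $Cy^2$. For these pairs $N_y\le4d_i$. Together they contribute at most $C y^2\sum d_i^2\le CTy^2$.

For the second inequality we may assume $M\ge4$. For every pair in the set, choose $y$, $w=f_t(x+iv)$ and $s$ such that $v<y$, $0<Y_s(w)<y$ and $d>My$. The discs are again hidden. If \eqref{vitali} holds, then $v<2d_i/M$. Also $Y_{s_i}(w_i)<d_i/M$, where $s_i$ is the time chosen with $w_i$. Apply Lemma \ref{l:disc} at $w_i$ with $2d_i/M$ in place of $y$. The total measure is at most $C\sum d_i^2/M^2\le CT/M^2$.
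\end{proof}

If $T=1$ and $y\le6$, then $N_y\le7$. In that case \eqref{max} implies
\begin{equation}\label{Np}
\|N_y\|_{L^p(\rho)}\le Cy^{2/p},\qquad 2\le p<\infty .
\end{equation}

\section{The trace}\label{s:trace}

\subsection{Existence}

Theorem \ref{t:exist} is the case $\rho_t=\delta_{\l(t)}$ of the next two propositions.

\begin{prop}\label{p:exist}
For every driving measure,
$$\rho\Bigl\{(t,x):\ \sup_{y>0}|f_t'(x+iy)|>M\Bigr\}\le CT/M^2,$$
and the limit $f_t(x)=\lim_{y\to0}f_t(x+iy)$ exists $\rho$-almost everywhere. If $T=1$, $y\le1$ and $2\le p<\infty$, then
\begin{equation}\label{tail}
\|f_t(x)-f_t(x+iy)\|_{L^p(\rho)}\le Cp\,y^{2/p}.
\end{equation}
\end{prop}

\begin{proof}
The first inequality follows from \eqref{fprime} and \eqref{max}, and the limit exists wherever the supremum is finite. By \eqref{fprime},
$$|f_t(x)-f_t(x+iy)|\le2\int_0^yN_{2v}(t,x)\,\frac{dv}v.$$
Minkowski's inequality and \eqref{Np} give \eqref{tail}.
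\end{proof}

Let $F_t$ be the support of the image of $\rho|_{[0,t]\times\R}$ under the map $(s,x)\mapsto f_s(x)$. It is compact by \eqref{box}.

\begin{prop}\label{p:generate}
The domain $H_t$ is the unbounded component of $\H\setminus F_t$.
\end{prop}

\begin{proof}
Call this component $D$. Since $f_s(x)\in\partial H_s$, the set $F_t$ does not meet $H_t$, and so $H_t\subset D$.

Let $\varphi\ge0$ be smooth with compact support in $D$. For $\rho$-almost every $(s,x)$ with $s\le t$, the point $f_s(x)$ exists and lies in $F_t$, and $P_{s,x}$ is locally integrable in $\H$ by \eqref{Y}. Fix such a pair. The function $G_v=G(g_s(\cdot),x+iv)$, extended by zero to $K_s$, is subharmonic in $\H$ away from $f_s(x+iv)$. By the distortion theorem, the sets $f_s(Q_{x,v})$ shrink to $f_s(x)$ as $v\to0$. For small $v$ they therefore miss the support of $\varphi$. For these $v$ we have $\int G_v\Delta\varphi\,dA\ge0$, and \eqref{green} gives $G_v/v\le3P_{s,x}$ on the support of $\varphi$. Since $G_v/v\to P_{s,x}/\pi$, dominated convergence shows that
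$$\int P_{s,x}\,\Delta\varphi\,dA\ge0 .$$
By \eqref{Y} it follows that $\int Y_t\Delta\varphi\,dA\le0$. Thus $Y_t$ is superharmonic in $D$. It is nonnegative and not identically zero, so it is positive on $D$. This means that $D\subset H_t$.
\end{proof}

\subsection{Exceptional times}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:dim}]
Take $T=1$. In this proof, constants may depend on $\alpha$ and on the H\"older norm of $\l$. Put $y=2^{-k}$ and $D_k(t)=y|f_t'(\l(t)+iy)|$.

Suppose $0\le t'-t\le y^{1/\alpha}$, so that $t'-t\le y^2$. Let $z=\l(t')+iy$ and $\psi=g_t\circ f_{t'}$. The Loewner equation gives $\Im\psi(z)\ge y$, $|\psi(z)-z|\le2y$ and $\bigl|\log|\psi'(z)|\bigr|\le2$. Since $|\l(t')-\l(t)|\le Cy$, the point $\psi(z)$ is at bounded hyperbolic distance from $\l(t)+iy$. As $f_{t'}=f_t\circ\psi$, the distortion theorem shows that $D_k(t)$ and $D_k(t')$ are comparable.

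Divide $[0,1]$ into $\lceil2^{k/\alpha}\rceil$ equal intervals, and call such an interval bad if $D_k>k^{-2}$ at one of its points. By \eqref{fprime} and \eqref{max} we have $\int D_k^2\,dt\le C4^{-k}$. So there are at most $Ck^42^{k(1/\alpha-2)}$ bad intervals, each of length at most $2^{-k/\alpha}$. The set of points that lie in bad intervals for infinitely many $k$ therefore has dimension at most $1-2\alpha$. At every other point $\sum_kD_k(t)<\infty$. By the distortion theorem $\int_0^1|f_t'(\l(t)+iy)|\,dy$ is then finite, and $\g(t)$ exists.
\end{proof}

\section{Convergence of traces and driving terms}\label{s:conv}

\subsection{Stability of traces}

We prove the estimates of Theorem \ref{t:stable} in a stronger form, which allows arbitrary changes of the driving term on a small set of times.

\begin{thm}\label{t:stable2}
Let $\l_0,\l_1:[0,1]\to\R$ be bounded and measurable, and let $0<\eps\le\frac12$. Suppose that $|\l_1-\l_0|\le\eps$ outside a set $E$ of measure at most $\eps^2$. Then the estimates of Theorem \ref{t:stable} hold for the norms of $L^2([0,1]\setminus E)$ and $L^p([0,1]\setminus E)$.
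\end{thm}

Here is the idea. By \eqref{tail} we may replace the trace by the point at height $\eps$. We then deform $\l_0$ into $\l_1$ and follow the trajectory that ends at this point. While the trajectory is at height about $y$, the deformation displaces it by $O(\eps)$. In the original domain this is a displacement of order $\eps N_y/y$, which has $L^2$ norm $O(\eps)$. There are about $\log\frac1\eps$ dyadic heights.

\begin{proof}
Put $\eta=\l_1-\l_0$ and $\l_a=\l_0+a\eta$ for $0\le a\le1$. Define a driving measure $\rho^a$ by
$$\rho^a_s=\delta_{\l_a(s)}\quad(s\notin E),\qquad
\rho^a_s=(1-a)\delta_{\l_0(s)}+a\,\delta_{\l_1(s)}\quad(s\in E),$$
and let $V^a(s,z)=\int2\rho^a_s(dx)/(z-x)$. A superscript $a$ will refer to this chain.

Fix $t\notin E$ and let $w(a)=f_t^a(\l_a(t)+i\eps)$. The trajectory $z_s=g_s^a(w(a))$, $0\le s\le t$, stays in $\{\Im z\ge\eps\}$. There $V^a$ is smooth in $(a,z)$, with bounds independent of $s$. So $w(a)$ is continuously differentiable. Differentiate the identity $g_t^a(w(a))=\l_a(t)+i\eps$ and solve the variational equation. This gives
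\begin{equation}\label{var}
w'(a)=\frac{\eta(t)}{(g_t^a)'(w(a))}-\int_0^t\frac{(\partial_aV^a)(s,z_s)}{(g_s^a)'(w(a))}\,ds .
\end{equation}

Let $0<a<1$ and $m=\min(a,1-a)$, and put
$$q(s)=\int\frac{2\,\rho_s^a(dx)}{|z_s-x|^2}=-\partial_s\log\Im z_s .$$
For $s\notin E$ we have $|\partial_aV^a|=2|\eta(s)|/|z_s-\l_a(s)|^2\le\eps q(s)$. For $s\in E$ we have
$$|\partial_aV^a|\le\frac2{|z_s-\l_0(s)|}+\frac2{|z_s-\l_1(s)|}\le3\sqrt{q(s)/m}.$$
Let $J_k$ be the interval of times $s\le t$ with $2^k\eps\le\Im z_s<2^{k+1}\eps$. By \eqref{box} it is empty unless $\eps\le2^k\eps\le3$. Since $\int_{J_k}q\le\log2$ and $|E|\le\eps^2$, the Cauchy--Schwarz inequality gives
$$\int_{J_k}|\partial_aV^a|\,ds\le4\eps/\sqrt m .$$
On $J_k$, inequality \eqref{useN} bounds $1/|(g_s^a)'(w(a))|$ by $2N^a_{2^{k+1}\eps}(t,\l_a(t))/(2^k\eps)$. This includes the time $s=t$, which lies in $J_0$. Hence
\begin{equation}\label{point}
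|w'(a)|\le\frac C{\sqrt m}\sum_{k\ge0,\ 2^k\eps\le3}2^{-k}N^a_{2^{k+1}\eps}(t,\l_a(t)).
\end{equation}

Now let $t$ vary over $[0,1]\setminus E$. For these times $\rho_t^a=\delta_{\l_a(t)}$, so \eqref{Np} applies to each term of \eqref{point}. Since $m^{-1/2}$ is integrable in $a$, Minkowski's inequality yields
$$\|w(1)-w(0)\|_{L^p([0,1]\setminus E)}\le C\eps^{2/p}\sum_{k\ge0,\ 2^k\eps\le3}2^{-k(1-2/p)}.$$
The sum is at most $C\log\frac1\eps$ if $p=2$, and it is bounded in terms of $p$ if $p>2$. By \eqref{tail}, the functions $w(0)$ and $w(1)$ are within $Cp\,\eps^{2/p}$ of $\g_0$ and $\g_1$ in $L^p$.
\end{proof}

If both traces in Theorem \ref{t:stable} are H\"older continuous with exponent $\beta$, then the $L^2$ estimate implies a uniform one:
$$\sup|\g_1-\g_0|\le C\Bigl(\eps\log\frac1\eps\Bigr)^{2\beta/(2\beta+1)},$$
with $C$ depending on $\beta$ and the H\"older norms. This is a quantitative counterpart of \cite[Theorem 4.1]{LMR}, with no restriction on the norms of the driving terms.

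\subsection{Continuity in both directions}

The {\it trace measure} $\Gamma$ of a driving measure $\rho$ is the image of $\rho$ under $(t,x)\mapsto(t,f_t(x))$.

\begin{prop}\label{p:weak}
Let $\rho^n,\rho$ be driving measures supported in $[0,T]\times[-A,A]$. Then $\rho^n\to\rho$ weakly if and only if $\Gamma^n\to\Gamma$ weakly.
\end{prop}

\begin{proof}
Take $T=1$ and suppose that $\rho^n\to\rho$. Let $t_n\to t$ and $z_n\to z\in\H$. The trajectories $s\mapsto g^n_s(f^n_{t_n}(z_n))$ stay away from $\R$ and are uniformly Lipschitz. Each subsequential limit solves the integrated form of \eqref{LK} for $\rho$, so it equals $g_s(f_t(z))$. Hence $f^n_t(z)\to f_t(z)$ locally uniformly on $[0,1]\times\H$.

Let $\Gamma^n_y$ and $\Gamma_y$ be defined like the trace measures, but with $x+iy$ in place of $x$. For fixed $y>0$ we have just shown that $\Gamma_y^n\to\Gamma_y$. By \eqref{tail}, the integrals of a $1$-Lipschitz function against $\Gamma^n_y$ and $\Gamma^n$ differ by at most $Cy$, and likewise for $\Gamma_y$ and $\Gamma$. Therefore $\Gamma^n\to\Gamma$.

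The map $\rho\mapsto\Gamma$ is thus continuous on a weakly compact set. It is also injective. Indeed, $\Gamma$ determines the domains $H_t$ by Proposition \ref{p:generate}, these determine the maps $g_t$, and \eqref{LK} then determines $\rho$ by Stieltjes inversion. So the inverse map is continuous as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:homeo}]
Uniformly bounded measurable functions $u_n$ converge to $u$ in measure if and only if $\delta_{u_n(t)}\,dt\to\delta_{u(t)}\,dt$ weakly. To see the ``if'' part, use the test function $|z-\phi(t)|$, where $\phi$ is continuous and close to $u$ in $L^1$. The traces are uniformly bounded by \eqref{box}, so the theorem follows from Proposition \ref{p:weak}.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Spirals}

We complete the proof of Theorem \ref{t:dim} by creating one bad prime end and returning to it at prescribed times.

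On $[0,1]$, let $\l$ be the H\"older-$1/2$ driving term of an infinite spiral around a disc; see \cite{MR} and \cite[Section 1]{LMR}. The path $f_1(\l(1)+iy)$ follows the spiral and has no limit as $y\to0$. This already settles the case $\alpha=\frac12$.

Let $E\subset[1,T]$ be a compact null set containing $1$. Choose a continuous function $X\ge0$ on $[1,T]$ that vanishes exactly on $E$ and satisfies $\int_1^TX^{-2}\,ds\le\frac14$. A suitable function of $\dist(s,E)$ will do. Extend $\l$ by
$$x(t)=\l(1)+\int_1^t\frac{2\,ds}{X(s)},\qquad \l(t)=x(t)-X(t),\qquad 1\le t\le T .$$
Then $\l$ is continuous. We claim that every $t\in E$ is exceptional.

For $y>0$ and $1\le s\le t$, put $Z_s=g_s(f_t(\l(t)+iy))-x(s)\in\H$. Then $Z_t=iy$, and for almost every $s$,
$$\partial_s\log Z_s=-\frac2{X(s)\,(X(s)+Z_s)} .$$
As long as $|\arg Z_s-\frac\pi2|\le\frac\pi4$, we have $|X+Z_s|\ge X/\sqrt2$. The right side then has modulus at most $2\sqrt2\,X^{-2}$, whose integral is less than $\pi/4$. So the condition on the argument persists down to $s=1$, and $|Z_1|\le e^{\pi/4}y$. Thus, as $y\to0$, the point $\l(1)+Z_1$ traces a path in $\H$ that ends at $\l(1)$. Moreover
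$$f_t(\l(t)+iy)=f_1(\l(1)+Z_1).$$
If this had a limit, then by Lindel\"of's theorem so would $f_1(\l(1)+iy)$. The claim follows.

Now let $\alpha<\frac12$ and $d=1-2\alpha$. Let $E$ be the symmetric Cantor set with $2^{k-1}$ gaps of length $(2^{-k}k^{-2})^{1/d}$ in generation $k$, in an interval $[1,T]$ whose length is the sum of all the gaps. Its intervals of generation $k$ have length comparable to $(2^{-k}k^{-2})^{1/d}$, so $\dim E=d$. Also $\int\dist(s,E)^{-2\alpha}\,ds$ is a multiple of $\sum k^{-2}$. We may therefore take $X(s)=A\dist(s,E)^\alpha$ with a large constant $A$. By the Cauchy--Schwarz inequality, $x$ is H\"older continuous with exponent $\frac12$. Hence $\l$ is H\"older continuous with exponent $\alpha$. This proves Theorem \ref{t:dim}.\qed

\subsection{Collisions}

It remains to prove the last sentence of Theorem \ref{t:stable}. Mollifying two driving terms does not increase their uniform distance, and by Theorem \ref{t:homeo} the traces converge in $L^p$ as the mollification is removed. So it suffices to find bounded measurable examples.

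The trace of $5\sqrt{1-t}$ returns to $\R$ at time $1$ and encloses a region; see \cite{KNK} or \cite[Proposition 3.2]{LMR}. Fix a point $w$ in this region. Then $\dist(w,\partial H_s)\ge c>0$ for $s<1$, while $Y_1(w)=0$. Given a small $\eps$, choose $s$ with $g_s(w)=x+i\eps$ for some real $x$. Then $s+\eps^2/4\le1$, and $|f_s'(x+i\eps)|\ge c/(2\eps)$ by \eqref{koebe}.

Let $\l_0$ and $\l_1$ both equal $5\sqrt{1-t}$ up to time $s$, and let them equal $x$ and $x+\eps$ afterwards. Then
$$\g_0(s+u)=f_s(x+2i\sqrt u),\qquad \g_1(s+u)=f_s(x+\eps+2i\sqrt u).$$
For $\eps^2/16\le u\le\eps^2/4$, the distortion theorem shows that these points are at least a fixed distance apart. Hence $\|\g_1-\g_0\|_{L^p}\ge c'\eps^{2/p}$, and the exponent $2/p$ cannot be increased. On the same time interval $|f_t'(\l_0(t)+i\eps)|\ge c'/\eps$. So the power $M^{-2}$ in Theorem \ref{t:exist} is sharp too.

\subsection{Trees}

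To show that $\l\mapsto\g$ is not Lipschitz from $L^\infty$ to $L^2$, we grow a sequence of slits whose sizes are not square summable.

We need a standard fact. If $f$ is univalent in $\H$, $z\in\H$ and $y=\Im z$, then there is a real $x$ with $|x-\Re z|\le y$ such that
$$|f(x+iv)-f(z)|\le Cy|f'(z)|\qquad\text{for }0<v\le y .$$
This follows from the nontangential maximal theorem, because normalized univalent functions in the disc form a bounded subset of the Hardy space $H^{1/4}$; see \cite{D}.

Start with $s_1=0$, and suppose that $\l$ has been defined up to time $s_j$. Let $w_j$ be a point of the square $\Sigma=[0,1]+i[1,2]$ at maximal distance $d_j$ from $\C\setminus H_{s_j}$. Since $K_{s_j}$ will be a finite union of analytic arcs, $0<d_j\le2$. Put $y_j=Y_{s_j}(w_j)$. By the fact above and \eqref{koebe}, there is an $x_j$ within $y_j$ of $\Re g_{s_j}(w_j)$ such that
$$f_{s_j}(x_j+i(0,y_j])\subset B(w_j,C_0d_j),$$
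where $C_0\ge2$ is absolute. Set $s_{j+1}=s_j+y_j^2/4$, and let $\l=x_j$ on $I_j=(s_j,s_{j+1}]$. This adds exactly the displayed slit to the hull. The $d_j$ do not increase. The hulls stay in a bounded set, so the $s_j$ are bounded.

We claim that $\sum d_j^2=\infty$. Otherwise, for large $J$, a comparison of areas gives a point $w\in\Sigma\cap H_{s_J}$ outside all the discs $B(w_j,2C_0d_j)$, $j\ge J$. By maximality,
$$d_{k+1}\ge\min\bigl(\dist(w,\partial H_{s_J}),\,2d_k\bigr)\qquad\text{for }k\ge J,$$
which contradicts $d_k\to0$.

Fix $n$ and the intervals $I_1,\dots,I_n$, and regard the values $x_1,\dots,x_n$ as variables. For $t\in I_j$, the trace $\g(t)=f_{s_j}(x_j+2i\sqrt{t-s_j})$ depends smoothly on them, and
$$\partial_{x_j}\g(t)=f_{s_j}'(x_j+2i\sqrt{t-s_j}).$$
On the second half of $I_j$ this has modulus at least $c\,d_j/y_j$. Hence $\|\partial_{x_j}\g\|^2_{L^2}\ge c\,d_j^2$, where the norm is taken over $[0,s_{n+1}]$. By scaling and Fatou's lemma, a Lipschitz estimate would bound $\|\sum_{j\le n}\pm\partial_{x_j}\g\|_{L^2}$ independently of $n$ and of the signs. Averaging the square over the signs would then bound $\sum_{j\le n}d_j^2$. This contradiction completes the proof of Theorem \ref{t:stable}.\qed

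\section{SLE}\label{s:sle}

\subsection{All values of $\kappa$}

\begin{proof}[Proof of Corollary \ref{c:sle}]
Part (a) follows from Theorem \ref{t:stable} and the continuous mapping theorem. Almost surely, every multiple of $B$ is H\"older continuous of every order less than $\frac12$, so (b) follows from Theorems \ref{t:dim} and \ref{t:stable}. For (c), L\'evy's modulus of continuity allows us to apply Theorem \ref{t:stable} with $\eps=O(\sqrt{(\log n)/n})$.
\end{proof}

\subsection{Uniform convergence for $\kappa=8$}

We use two known facts about $\g=\g^8$, defined for all $t\ge0$.
\begin{itemize}
\item Almost surely the limit \eqref{trace} exists for all $t$, and $\g$ is a continuous curve that covers every bounded subset of $\H$ in finite time \cite{LSW2}, \cite{RS}.
\item For every $\theta<\frac14$, almost surely $\g$ has modulus of continuity $O((\log\frac1h)^{-\theta})$ as $h\to0$ on bounded time intervals \cite[Theorem 1.3]{KMS}.
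\end{itemize}
The traces $\g_n$ are concatenations of explicit simple arcs \cite{KNK}. In particular, the driving term $c\sqrt t$ generates a ray at an angle $\pi\beta$ with $\beta(1-\beta)=4/(c^2+16)$.

\begin{proof}[Proof of Theorem \ref{t:eight}]
Let $\l=\sqrt8B$, assume $b\ge1$, and fix $0<\theta<\frac14$. Put
$$\ell=\log n,\qquad\eps=n^{-1/2}\ell^{\,b+1},\qquad\delta=\ell^{-\theta}.$$
For large $n$, L\'evy's modulus gives $|\l_n-\l|\le\eps$ on $[0,1]$, and both functions oscillate by at most $\eps$ on intervals of length $2/n$. A superscript $a$ refers to the driving term $\l+a(\l_n-\l)$, $0\le a\le1$. Constants may now be random, but they do not depend on $n$, $a$ or the time variables. By \eqref{box}, all the points considered lie in a fixed bounded set.

\smallskip\noindent
{\it Step 1: $R^a_{\sqrt\eps}\le C\delta$.} First let $a=0$. Suppose that $0<Y_s(w)<y$ with $y$ small, and let $d=\dist(w,\partial H_s)$. The curve $\g$ eventually reaches $w$, and by Lemma \ref{l:disc} it spends total time at most $Cy^2$ in $B(w,d/2)$. So it travels a distance $d/2$ in time at most $Cy^2$. Hence $R^0_y(w)\le C(\log\frac1y)^{-\theta}$.

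If the terminal point $z$ is held fixed, then \eqref{var} holds without its first term. For $\Im z\le1$, \eqref{box} and \eqref{koebe} bound $1/|(g^a_\tau)'|$ by $6/Y^a_\tau$ along the trajectory. This gives the known estimate
$$|f_s^a(z)-f_s(z)|\le6\eps/\Im z.$$
Now let $y=\sqrt\eps$, and suppose that $0<Y^a_s(w)<y$. If $\Im w\le y$, then $\dist(w,\partial H_s^a)\le y\le\delta$. Otherwise decrease $s$ until $z=g_s^a(w)$ has imaginary part $y$; this can only increase the distance. By \eqref{koebe} and Cauchy's estimate,
$$\dist(w,\partial H_s^a)\le2y|f_s'(z)|+C\eps/y\le4R^0_{2y}(f_s(z))+C\sqrt\eps\le C\delta .$$

\smallskip\noindent
{\it Step 2: two consequences.} Split the sum in \eqref{point} according to whether $2^{k+1}\eps\le\sqrt\eps$. Use Step 1 for these terms and $N^a\le7$ for the others. We obtain
\begin{equation}\label{mid}
|f^1_t(\l_n(t)+i\eps)-f_t(\l(t)+i\eps)|\le C\delta\qquad\text{for all }t\in[0,1].
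\end{equation}
Next, suppose that $z$ and $z'$ lie within $C\eps$ of $\l(s)$ and have imaginary parts at least $\eps\ell^{-C}$. The hyperbolic geodesic between them has length $O(\log\ell)$ and stays below height $\sqrt\eps$. By Step 1 and \eqref{koebe},
\begin{equation}\label{path}
|f_s^a(z)-f_s^a(z')|\le C\delta\log\ell .
\end{equation}

\smallskip\noindent
{\it Step 3: the tip of $\g$.} During the first $1/n$ units of time, the trace of the chain restarted at $t$ stays within $C\eps$ of $\l(t)$. If it also stays below height $h$, then it lies in $C(1+\eps/h)$ half-discs of radius $2h$. Lemma \ref{l:half} then gives $1/n\le C(h^2+\eps h)$. So this trace reaches a point $z$ with $\Im z\ge c/(n\eps)$, and $f_t(z)\in\g[t,t+\frac1n]$. By \eqref{path} and the modulus of continuity of $\g$,
\begin{equation}\label{tip0}
|\g(t)-f_t(\l(t)+i\eps)|\le C\delta\log\ell .
\end{equation}

\smallskip\noindent
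{\it Step 4: the tip of $\g_n$.} Let $t\ge2/n$ and $s=t-2/n$. Put $Z_\tau=g^1_\tau(\g_n(t))-\l_n(\tau)$ for $\tau<t$, and $Z_t=0$. We claim that $\Im Z_s\ge\eps\ell^{-C}$.

Put $L=n\eps$. Suppose that $|Z_\sigma|\le1/(2L)$, and that $\l_n$ is $L$-Lipschitz on $[\sigma',\sigma]$, where $\sigma'=\sigma-1/(2L^2)$. On this interval $|\Re Z|\le1/L$, by the argument for \eqref{box}. Therefore
$$\partial_\tau\Re(Z^2)=4-2\l_n'\Re Z\ge2 .$$
Hence $\Re(Z_{\sigma'}^2)\le-3/(4L^2)$, and so $\Im Z_{\sigma'}\ge1/(2L)$.

For linear interpolation, the choice $\sigma=t$ proves the claim. For square root interpolation, let $\sigma$ be the last grid time not after $t$. Then $\l_n$ is $L$-Lipschitz on $[\sigma-\frac1{2n},\sigma]$, so the claim follows if $|Z_\sigma|\le1/(2L)$. Otherwise we use that $Z_\sigma$ lies on the ray generated by $c\sqrt u$ for some $|c|\le\ell^{\,b+1}$. This gives $\Im Z_s\ge\Im Z_\sigma\ge\ell^{-C}/L$, and the claim is proved.

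By the claim and \eqref{box}, we may apply \eqref{path} to the images under $g_s^1$ of $\g_n(t)$ and $f_t^1(\l_n(t)+i\eps)$. So these two points are within $C\delta\log\ell$ of each other. Together with \eqref{mid} and \eqref{tip0}, this gives
$$|\g_n(t)-\g(t)|\le C\ell^{-\theta}\log\ell\qquad\text{for }2/n\le t\le1 .$$
For $t\le2/n$ both traces are $O(\eps)$, by \eqref{box}. Since $\theta<\frac14$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Comments}

These results do not characterize the driving terms whose trace is continuous. They show that continuity can fail only for a function that always exists almost everywhere and always depends stably on $\l$. We also do not know the exact modulus in Theorem \ref{t:stable} for $p=2$, or whether $\l\mapsto\g$ is Lipschitz into $L^p$ for $p<2$.

\end{document}
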